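\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Linear Subspaces of Toric Complete Intersections]{A Short Proof of the Existence of Linear Subspaces on Toric Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Kelly gave conditions under which a complete intersection in a nonsingular projective toric variety contains a $k$-plane from a prescribed component of the toric Fano scheme. We give a short proof of their theorem. Near a torus invariant plane, the toric variety is a split vector bundle, and the nearby planes are its sections. For equations that are linear along the fibers, the Fano scheme is then locally a vector space, whose dimension we bound by counting matrices of given rank. The argument works in every characteristic and removes one hypothesis. Two other hypotheses of the original statement must be corrected, as we show by examples.
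\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The $k$-planes lying on a projective scheme $X\subset\PP^n$ form its Fano scheme $\bF_k(X)$. Counting parameters predicts the dimension of this scheme, but does not show that it has any points. For complete intersections in projective space, the existence problem is settled by a theorem of Debarre and Manivel \cite[Th\'eor\`eme 2.1]{DM}, who also describe its history. For hypersurfaces, one may instead use the work of Hochster and Laksov on linear syzygies of general forms \cite{HL}; see also \cite{Wal}.

If the ambient space is a projective toric variety $Y$, there may be several families of planes to consider. Ilten and Zotine showed that the components $Z_{\pi,k}$ of $\bF_k(Y)$ are indexed by maximal Cayley structures $\pi$ \cite{IZ}. For a complete intersection $X\subset Y$, Ilten and Kelly attached an expected dimension $\phi$ to $V_{\pi,k}=\bF_k(X)\cap Z_{\pi,k}$. Their main result gives conditions under which $\phi\geq0$ forces $V_{\pi,k}$ to be non-empty \cite[Theorem 3.8]{IK}.\footnote{All references to \cite{IK} concern the statements and numbering of the arXiv version.} Skauli obtained a related existence result for curves in contractible classes, using positivity of Chern classes \cite{Ska}.

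\subsection{Summary of Results}
We give a new proof of the non-emptiness theorem (Theorem \ref{thm:main}), and deduce that $V_{\pi,k}$ is smooth of dimension $\phi$ for general $X$ in the situations considered in \cite{IK} (Corollaries \ref{cor:general} and \ref{cor:positive}). The proof has three steps.
\begin{itemize}
\item A neighborhood of a torus invariant $k$-plane in a nonsingular $Y$ is the total space of a bundle $\bigoplus_j\CO_{\PP^k}(d_j)$ with all $d_j\leq1$. Its sections $s=(s_j)$ form an open subscheme of $\bF_k(Y)$.
\item If $y_j$ are the fiber coordinates and $g_{ij}$ are forms on $\PP^k$, the sections lying on the hypersurfaces $\sum_j y_jg_{ij}=0$ are the solutions of the \emph{linear} system $\sum_j s_jg_{ij}=0$.
\item Sorting the $s$ by rank shows that for some $g$ the solution space has dimension at most $\phi$. A single such example forces every $X$ to contain a plane.
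\end{itemize}

The proof in \cite{IK} computes intersection numbers with invariant curves, writes the normal bundle sequence in Cox coordinates, invokes a dimension bound for determinantal loci of linear functionals \cite[Lemma 2.8]{DM}, and finishes with relative differentials and generic smoothness. We need none of these. As a result, the non-emptiness theorem requires neither characteristic zero nor the hypothesis called $(\dagger\dagger)$ in \cite{IK}.

As printed, \cite[Theorem 3.8]{IK} is false. Its surjectivity hypothesis omits some facets for which the proof there uses it, and it allows too many equations of degree zero on the planes. Theorem \ref{thm:main} repairs these two points, and \S\ref{sec:hyp} gives a counterexample for each. Neither point affects \cite[Corollary 3.10]{IK}, which we recover as stated. Neither arises for ample divisors, for which we show that the numerical hypotheses alone suffice.

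\begin{ex}\label{ex:first}
Give $\PP^2\times\PP^2$ the coordinates $(y_0:y_1:y_2)$ and $(w:y_3:y_4)$. The lines near $y_2=y_3=y_4=0$ are given by
\[
y_2=c_0y_0+c_1y_1,\qquad (w:y_3:y_4)=(1:c_2:c_3).
\]
On such a line, the form $w^2(wy_2y_0^2+y_3y_0y_1^2+y_4y_1^3)$ of bidegree $(3,3)$ becomes
\[
c_0y_0^3+c_1y_0^2y_1+c_2y_0y_1^2+c_3y_1^3.
\]
The line $c=0$ is therefore isolated on this hypersurface. Since $\phi=0$ here, it follows that every hypersurface of bidegree $(3,3)$ contains a line of this family.
\end{ex}

\subsection{Organization and Attribution}
In \S\ref{sec:prelim} we set up notation and describe $Y$ and $\bF_k(Y)$ near an invariant plane. The vector bundle structure used there is standard toric geometry. The values of the $d_j$ and the smoothness of $\bF_k(Y)$ were found in \cite[Theorem 3.1 and Corollary 3.2]{IK}; we reprove both.

In \S\ref{sec:nonempty} we prove the theorem and its corollaries. The idea of sorting linear syzygies by rank is due to Hochster and Laksov \cite{HL}; see \cite[\S2]{BDL} for a recent account. It leads us to the same numerical function as in \cite[\S2]{DM} and \cite[Lemma 3.7]{IK}, and we take the concavity argument from those papers. No result of \cite{IK}, \cite{DM}, or \cite{HL} is used in the proofs. Apart from textbook facts, we quote only Theorem \ref{thm:IZ}, which identifies the components $Z_{\pi,k}$ and their fixed points.

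\section{Preliminaries and Local Coordinates}\label{sec:prelim}
\subsection{Cayley Structures and Fixed Planes}
Let $\KK$ be an algebraically closed field, and fix $k\geq1$. Let $\A$ be a finite subset of a lattice $M\cong\ZZ^m$ whose differences generate $M$. It defines a toric variety $Y=Y_\A\subset\PP^n$ with torus $T$ and homogeneous coordinates $x_u$, $u\in\A$. By a face of $\A$ we mean the set of elements of $\A$ on a face of $\conv\A$. Each face $\sigma$ gives an orbit closure $Y_\sigma$; for a facet $F$ we denote this divisor by $D_F$. Our reference for toric geometry is \cite{CLS}, and the facts we use from it hold in any characteristic.

Write $\Delta_\ell$ for the standard basis of $\ZZ^{\ell+1}$. A \emph{Cayley structure} of length $\ell$ is an affine map $\pi$ from a face $\tau$ onto $\Delta_\ell$, taken up to permutations of $\Delta_\ell$. It determines the $\ell$-plane $L_\pi\subset Y_\tau$ on which $x_u=x_{u'}$ whenever $\pi(u)=\pi(u')$. We write $\pi\leq\pi'$ if the domain of $\pi'$ contains $\tau$ and $\pi$ factors through $\pi'|_\tau$. A \emph{$\pi$-face} is a face of $\tau$ on which $\pi$ is injective; its elements are affinely independent. Finally, $Z_{\pi,k}$ is the variety of $k$-planes contained in some member of the closure of the orbit $T\cdot[L_\pi]$.

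\begin{thm}[{\cite[Theorem 3.4 and Proposition 4.3]{IZ}}]\label{thm:IZ}
The reduced irreducible components of $\bF_k(Y)$ are the $Z_{\pi,k}$ with $\pi$ maximal of length at least $k$. The $T$-fixed points of $Z_{\pi,k}$ are the planes $Y_\sigma$, where $\sigma$ is a $k$-dimensional $\pi$-face.
\end{thm}

\subsection{The Incidence Scheme}\label{sec:incidence}
Fix a maximal Cayley structure $\pi:\tau\to\Delta_\ell$ with $\ell\geq k$, and classes $\alpha_1,\ldots,\alpha_r\in\Pic Y$. Let $\delta_i$ be the degree of $\alpha_i$ on $L_\pi$. We assume that all $\delta_i\geq0$, and let $r_0$ and $r_1$ be the numbers of indices with $\delta_i=0$ and $\delta_i=1$. Put
\[
N=\sum_{i=1}^r\binom{k+\delta_i}{k},\qquad \phi=(k+1)(\ell-k)+\dim\tau-\ell-N.
\]
The integer $\phi$ is the expected dimension of \cite{IK}. An element $f$ of $B=\bigoplus_iH^0(Y,\alpha_i)$ has a zero scheme $X\subset Y$, and we set $V_{\pi,k}=\bF_k(X)\cap Z_{\pi,k}$. Every complete intersection of divisors of classes $\alpha_1,\ldots,\alpha_r$ arises in this way, but we need no assumption on the codimension of $X$.

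Since $Z_{\pi,k}$ is connected, $\alpha_i$ has degree $\delta_i$ on each of its planes $L$. The spaces $\bigoplus_iH^0(L,\alpha_i|_L)$ thus form a vector bundle $\V$ of rank $N$ on $Z_{\pi,k}$, and the scheme
\[
\Phi=\{(f,[L])\in B\times Z_{\pi,k}\ :\ f|_L=0\}
\]
is locally cut out by $N$ equations. The projection $\Phi\to B$ is proper, and its fiber over $f$ is $V_{\pi,k}$.

A class $\beta\in\Pic Y$ \emph{restricts surjectively} to a plane $L$ if $H^0(Y,\beta)\to H^0(L,\beta|_L)$ is onto. Hypothesis $(\dagger\dagger)$ of \cite{IK} asks that each $\alpha_i$ restrict surjectively to $L_{\pi'}$ for all $\pi'\leq\pi$ of length at least $k$.

\subsection{Coordinates near a Fixed Plane}\label{sec:coords}
From now on $Y$ is nonsingular. For a facet $F$, let $h_F:M\to\ZZ$ be the primitive affine function that vanishes on $F$ and is non-negative on $\A$. Nonsingularity means the following. Each vertex $v$ lies on exactly $m$ facets, their functions $h_F$ identify $M$ with $\ZZ^m$, and the $m$ points corresponding to the unit vectors belong to $\A$. We call these points the \emph{neighbors} of $v$. The chart $x_v\neq0$ of $Y$ is an affine space with coordinates $x_u/x_v$, where $u$ runs over the neighbors.

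Let $\sigma=\{v_0,\ldots,v_k\}$ be a face with affinely independent elements. Since $\conv\A$ is simple, $\sigma$ lies on exactly $m-k$ facets $F_{k+1},\ldots,F_m$, and for $0\leq i\leq k$ the face $\sigma\setminus\{v_i\}$ lies on exactly one further facet $F_i$. The facets through $v_i$ are then the $F_j$ with $j\neq i$. Write $h_j=h_{F_j}$.

\begin{lemma}\label{lemma:coords}
There are integers $d_0=\cdots=d_k=1$ and $d_{k+1},\ldots,d_m\leq1$ such that, with $\deg y_j=d_j$, the map
\[
u\mapsto y_0^{h_0(u)}\cdots y_m^{h_m(u)}
\]
identifies $M$ with the Laurent monomials of degree one. The vertex $v_i$ becomes $y_i$, and its neighbors become $u_{ij}=y_jy_i^{1-d_j}$ for $j\neq i$.
\end{lemma}
\begin{proof}
For distinct $i,i'\leq k$, the neighbor of $v_{i'}$ with $h_i=1$ lies in $\sigma\setminus F_i=\{v_i\}$. Hence $h_i(v_i)=1$, and $v_i$ maps to $y_i$. As $h_1,\ldots,h_m$ are coordinates on $M$, there are integers $d_j$ for which $h_0+\sum_{j\geq1}d_jh_j$ is constant. Evaluating at $v_0,\ldots,v_k$ shows that the constant is $1$ and that $d_1=\cdots=d_k=1$. This gives the identification. A neighbor of $v_i$ has the form $y_jy_i^e$, and comparing degrees gives $e=1-d_j$. Finally, $e\geq0$ because $h_i\geq0$ on $\A$.
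\end{proof}

We also put $u_{ii}=v_i$, so that $u_{ij}=y_jy_i^{1-d_j}\in\A$ for all $i\leq k$ and all $j$. Let $S=\KK[y_0,\ldots,y_k]$, with $S_d=0$ for $d<0$. Let $W\subset Y$ be the open set on which $x_{v_0},\ldots,x_{v_k}$ do not all vanish, and let $p:W\to\PP^k$ be the linear projection that they define. Let $U\subset\bF_k(Y)$ be the Pl\"ucker chart of planes that project isomorphically onto $\PP^k$.

\begin{prop}\label{prop:chart}
The map $p$ is the vector bundle $\bigoplus_{j>k}\CO_{\PP^k}(d_j)$, with fiber coordinates $y_{k+1},\ldots,y_m$ and zero section $Y_\sigma$. As a scheme, $U$ is the affine space $\bigoplus_{j>k}S_{d_j}$. The point $s=(s_j)$ corresponds to the plane $L_s\subset W$ given by $y_j=s_j$ for $j>k$.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:coords}, the chart $x_{v_i}\neq0$ has coordinates $y_j/y_i^{d_j}$ for $j\neq i$. These are the standard charts of the stated bundle, with the standard gluing.

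For a $\KK$-algebra $A$, an $A$-point of $U$ is a family of planes in $W$ mapping isomorphically to $\PP^k_A$, so it is a section of $p$ over $A$. Conversely, any section pulls $\CO_Y(1)|_W=p^*\CO(1)$ back to $\CO(1)$. It is therefore given by linear forms, and is an $A$-point of $U$. Thus $U(A)=\bigoplus_{j>k}S_{d_j}\otimes A$, functorially in $A$.
\end{proof}

\begin{cor}\label{cor:smooth}
The scheme $\bF_k(Y)$ is nonsingular. In particular, $Z_{\pi,k}$ is an open and closed subscheme of it.
\end{cor}
\begin{proof}
The singular locus is closed and $T$-stable. It contains no fixed point by Proposition \ref{prop:chart}, so it is empty by Borel's fixed point theorem.
\end{proof}

The maximal Cayley structure can be read off from the degrees $d_j$.

\begin{lemma}\label{lemma:cayley}
Suppose that $\sigma$ is a $\pi$-face. Then $F_j\supset\tau$ if and only if $d_j<0$. Among $d_{k+1},\ldots,d_m$, exactly $\ell-k$ equal one and exactly $\dim\tau-\ell$ equal zero.
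\end{lemma}
\begin{proof}
Let $\tau^*$ be the face of $\A$ cut out by the $F_j$ with $d_j<0$. On $\tau^*$ we have $\sum_{d_j=1}h_j=1$, so $\pi^*=(h_j)_{d_j=1}$ takes values in a standard basis. It attains every basis vector, since $y_j=u_{0j}\in\tau^*$ when $d_j=1$. Hence $\pi^*$ is a Cayley structure. It suffices to show that $\pi\leq\pi^*$: maximality then gives $\tau=\tau^*$ and $\pi=\pi^*$, and the claims follow by counting.

Consider any $j$ with $F_j\not\supset\tau$. The face $\tau$ is cut out by some of $F_{k+1},\ldots,F_m$ other than $F_j$, so it contains $u_{0j}$ and $u_{1j}$. From $u_{1j}-u_{0j}=(1-d_j)(v_1-v_0)$ we get
\[
\pi(u_{1j})-\pi(u_{0j})=(1-d_j)\bigl(\pi(v_1)-\pi(v_0)\bigr).
\]
All four values of $\pi$ are standard basis vectors, $\pi(v_1)\neq\pi(v_0)$, and $d_j\leq1$. So either $d_j=1$, or $d_j=0$ and $\pi(u_{0j})=\pi(v_0)$. In particular $\tau\subset\tau^*$. Now apply $\pi$ to the identity $u=v_0+\sum_{j\geq1}h_j(u)(u_{0j}-v_0)$ for $u\in\tau$. Only terms with $d_j=1$ survive in the sum, so $\pi(u)$ depends only on $\pi^*(u)$.
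\end{proof}

\subsection{Sections as Polynomials}\label{sec:sections}
The invariant prime divisors meeting $W$ are $D_{F_0},\ldots,D_{F_m}$, and $D_{F_j}\cap W$ is the divisor of the section $y_j$ of $p^*\CO(d_j)$. Invariant divisors generate $\Pic Y$, so a class $\beta$ of degree $\delta$ on $Y_\sigma$ restricts to $p^*\CO(\delta)$ on $W$. This gives an inclusion
\[
H^0(Y,\beta)\subset H^0(W,p^*\CO(\delta))=\KK[y_0,\ldots,y_m]_\delta.
\]
In these terms, restriction to $L_s$ is the substitution $y_j=s_j$ for $j>k$, and the map $H^0(Y,\beta-[D_{F_j}])\to H^0(Y,\beta)$ is multiplication by $y_j$.

The space $H^0(Y,\beta)$ has a basis of $T$-eigensections, indexed by the lattice points of a polytope \cite[Proposition 4.3.3]{CLS}. Their divisors are invariant, so on $W$ they are monomials. Restriction to $Y_\sigma=L_0$ kills exactly the monomials outside $S$. Therefore
\begin{equation}\label{eqn:surj}
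\beta\text{ restricts surjectively to }Y_\sigma\quad\Longleftrightarrow\quad S_\delta\subset H^0(Y,\beta).
\end{equation}

\section{Non-Emptiness}\label{sec:nonempty}
\subsection{Counting Linear Syzygies}
The following lemma concerns only the polynomial ring $S$. We keep the notation $\delta_i,r_0,r_1,N$ of \S\ref{sec:incidence}.

\begin{lemma}\label{lemma:count}
Let $(d_j)_{j\in J}$ consist of $a$ ones and $b$ zeros, and put $\phi=(k+1)a+b-N$. Assume that
\[
\phi\geq0,\qquad b\geq r_0,\qquad a+b\geq k+r.
\]
Assume also that some $\delta_i\geq3$, or two of the $\delta_i$ are at least $2$, or $a\geq k+r_1$. Then there are $g_{ij}\in S_{\delta_i-d_j}$ such that the solutions $s\in\bigoplus_{j\in J}S_{d_j}$ of
\begin{equation}\label{eqn:linear}
\sum_{j\in J}s_jg_{ij}=0\qquad(i=1,\ldots,r)
\end{equation}
form a vector space of dimension at most $\phi$.
\end{lemma}
\begin{proof}
Let $G=\bigoplus_{i,j}S_{\delta_i-d_j}$, and let $I$ be the set of pairs $(g,s)$ satisfying \eqref{eqn:linear}. It is enough to show that $\dim I\leq\dim G+\phi$, since a general fiber of $I\to G$ then has dimension at most $\phi$.

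For fixed $s$, the left side of \eqref{eqn:linear} is a linear map $G\to\bigoplus_iS_{\delta_i}$. Its cokernel is $\bigoplus_i(S/(s))_{\delta_i}$, where $(s)$ is the ideal generated by the $s_j$. If one of the $b$ constant entries of $s$ is non-zero, the cokernel vanishes. Such pairs contribute dimension $(k+1)a+b+\dim G-N=\dim G+\phi$.

Otherwise $S/(s)$ is a polynomial ring in $t$ variables, where $0\leq t\leq k+1$ and the $a$ linear entries of $s$ have rank $k+1-t$. The $a\times(k+1)$ matrices of this rank, if there are any, have codimension $t(a-k-1+t)$. Let $c_\delta(t)$ be the number of monomials of degree $\delta$ in $t$ variables. The pairs with a given $t$ then contribute dimension at most $\dim G+\phi-\gamma(t)$, where
\[
\gamma(t)=b+t(a-k-1+t)-\sum_ic_{\delta_i}(t).
\]

It remains to see that $\gamma(t)\geq0$. The values
\[
\gamma(0)=b-r_0,\qquad\gamma(1)=a+b-k-r,\qquad\gamma(k+1)=\phi
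\]
are non-negative by assumption. The first and second forward differences of $\gamma$ are
\[
a-k+2t-\sum_ic_{\delta_i-1}(t+1)\qquad\text{and}\qquad2-\sum_ic_{\delta_i-2}(t+2).
\]
If some $\delta_i\geq3$ or two of the $\delta_i$ are at least $2$, the second difference is non-positive, so $\gamma$ is concave. If not, the first difference is at least $(a-k-r_1)+(t-1)$, so $\gamma$ is non-decreasing for $t\geq1$. In both cases the minimum of $\gamma$ on $\{1,\ldots,k+1\}$ is attained at an endpoint.
\end{proof}

\subsection{The Main Theorem}
\begin{thm}\label{thm:main}
Let $Y=Y_\A$ be nonsingular, let $\pi:\tau\to\Delta_\ell$ be a maximal Cayley structure with $\ell\geq k$, and let $X\subset Y$ be cut out by sections of $\alpha_1,\ldots,\alpha_r$. Suppose that:
\begin{enumerate}
\item\label{h:surj} for some $k$-dimensional $\pi$-face $\sigma$, the class $\alpha_i-[D_F]$ restricts surjectively to $Y_\sigma$ for all $i$ and all facets $F$ containing $\sigma$ but not $\tau$;
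\item\label{h:zero} all $\delta_i\geq0$, and $r_0\leq\dim\tau-\ell$;
\item\label{h:phi} $\phi\geq0$;
\item\label{h:dim} $\dim\tau\geq2k+r$;
\item\label{h:deg} some $\delta_i\geq3$, or two of the $\delta_i$ are at least $2$, or $\ell\geq2k+r_1$.
\end{enumerate}
Then $V_{\pi,k}$ is non-empty. It is an open and closed subscheme of $\bF_k(X)$, and so is scheme-theoretically a union of irreducible components.
\end{thm}
\begin{proof}
The second assertion follows from Corollary \ref{cor:smooth}. For the first, use the coordinates attached to $\sigma$, and let $J=\{j>k:d_j\geq0\}$. By Lemma \ref{lemma:cayley}, $J$ indexes the facets in \eqref{h:surj}, and its degrees consist of $a=\ell-k$ ones and $b=\dim\tau-\ell$ zeros. The chart $U=\bigoplus_{j\in J}S_{d_j}$ is connected and contains $[Y_\sigma]$, so it is an open subset of $Z_{\pi,k}$. Hence $\dim Z_{\pi,k}=\phi+N$, and every component of $\Phi$ has dimension at least $\dim B+\phi$.

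Hypotheses \eqref{h:zero}--\eqref{h:deg} are those of Lemma \ref{lemma:count}; let $g_{ij}$ be the forms it provides. By \eqref{h:surj} and the equivalence \eqref{eqn:surj}, $g_{ij}$ is a global section of $\alpha_i-[D_{F_j}]$. Thus
\[
f_i=\sum_{j\in J}y_jg_{ij}
\]
defines a point $f\in B$. It vanishes on $L_s$ exactly when $s$ solves \eqref{eqn:linear}. So the fiber of $\Phi\to B$ over $f$ contains $[Y_\sigma]$, and has dimension at most $\phi$ there.

Let $\Phi_0$ be a component of $\Phi$ through $(f,[Y_\sigma])$. By the theorem on fiber dimensions, its image in $B$ has dimension at least $\dim\Phi_0-\phi\geq\dim B$. This image is closed, so it is all of $B$.
\end{proof}

\subsection{Smoothness and Positive Classes}
\begin{cor}\label{cor:general}
In Theorem \ref{thm:main}, suppose also that $\KK$ has characteristic zero and that each $\alpha_i$ restricts surjectively to every $T$-fixed plane of $Z_{\pi,k}$. Then $V_{\pi,k}$ is smooth of pure dimension $\phi$ for general $X$.
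\end{cor}
The extra surjectivity is part of $(\dagger\dagger)$, because $Y_\sigma=L_{\pi|_\sigma}$ for a $\pi$-face $\sigma$.
\begin{proof}
The locus where the restriction map $B\otimes\CO_{Z_{\pi,k}}\to\V$ is not onto is closed, $T$-stable, and without fixed points. It is therefore empty. So $\Phi$ is a vector bundle over the nonsingular variety $Z_{\pi,k}$, and has dimension $\dim B+\phi$. Now apply generic smoothness to the surjection $\Phi\to B$.
\end{proof}

The second alternative in the next result is the hypothesis of \cite[Corollary 3.10]{IK}.

\begin{cor}\label{cor:positive}
Let $Y$ be nonsingular. Suppose that for each $i$, either $\alpha_i$ is ample, or $\alpha_i$ and all the classes $\alpha_i-[D_F]$ are basepoint free. If \eqref{h:phi}, \eqref{h:dim}, and \eqref{h:deg} hold, then so do the conclusions of Theorem \ref{thm:main} and, in characteristic zero, of Corollary \ref{cor:general}.
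\end{cor}
\begin{proof}
The variety $Z_{\pi,k}$ has a fixed point; let $Y_\sigma$ be any one. Consider a class $\beta$ of degree $\delta$ on $Y_\sigma$. The monomials in $H^0(Y,\beta)$ are the lattice points of a polytope. Hence if $y_0^\delta,\ldots,y_k^\delta$ are global sections, so is all of $S_\delta$, and $\beta$ restricts surjectively to $Y_\sigma$. This applies when $\beta$ is basepoint free, since $y_e^\delta$ is the only monomial of degree $\delta$ that can be non-zero at the point $Y_{\{v_e\}}$.

If $\beta$ is ample, it is very ample \cite[Theorem 6.1.15]{CLS}. Its monomial sections then separate tangent vectors at $Y_{\{v_e\}}$, so they include $y_jy_e^{\delta-d_j}$ for all $e\leq k<j$. Thus $y_e^{\delta-d_j}$ is a section of $\beta-[D_{F_j}]$, and this class also restricts surjectively.

This verifies all the surjectivity hypotheses. Finally, $\delta_i\geq1$ in both cases: in the second, the basepoint free class $\alpha_i-[D_{F_0}]$ has degree $\delta_i-1$ on $Y_\sigma$. So \eqref{h:zero} holds as well.
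\end{proof}

\subsection{The Corrected Hypotheses}\label{sec:hyp}
Besides assuming $(\dagger\dagger)$ and characteristic zero, \cite[Theorem 3.8]{IK} differs from Theorem \ref{thm:main} in two ways.

First, it imposes \eqref{h:surj} only for the facets that contain $\sigma$ but not an $\ell$-dimensional $\pi$-face $\sigma'\supset\sigma$. These are the $F_j$ with $j>k$ and $d_j=1$. The proof there also lifts forms to sections of $\alpha_i-[D_{F_j}]$ when $d_j=0$. It justifies this by $(\dagger\dagger)$, which concerns only $\alpha_i$.

\begin{ex}\label{ex:quartic}
Let $Y=\PP^1\times\PP^3$ in its Segre embedding, let $\pi$ be the projection to $\Delta_3$, and take $k=r=1$ and $\alpha_1=(0,4)$. Then $\dim\tau=4$, $\ell=3$, $\delta_1=4$, and $\phi=0$, so \eqref{h:zero}--\eqref{h:deg} hold. The facets with $d_j=1$ have class $(0,1)$. Both $(0,4)$ and $(0,3)$ restrict surjectively to every linear subspace of a fiber $\{\mathrm{pt}\}\times\PP^3$, so all hypotheses of \cite[Theorem 3.8]{IK} are met. But $X=\PP^1\times Q$ for a quartic surface $Q$, and $V_{\pi,1}=\PP^1\times\bF_1(Q)$ is empty when $Q$ is general.
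\end{ex}

Second, it omits the bound $r_0\leq\dim\tau-\ell$. This bound is the inequality $\gamma(0)\geq0$, and the case $t=0$ is missing from the proof of \cite[Lemma 3.7]{IK}.

\begin{ex}\label{ex:blowup}
Let $\A=\{u\in\ZZ_{\geq0}^4:1\leq\sum u_i\leq2\}$, so that $Y$ is the blowup of $\PP^4$ at a point. The facet $\tau=\Delta_3$ corresponds to the exceptional divisor $E$. Every Cayley structure with domain $\A$ is constant on $\tau$, so the identity $\pi:\tau\to\Delta_3$ is maximal. Take $k=r=1$, and let $\alpha_1$ be the pullback of the hyperplane class. Then $\delta_1=0$, $\phi=3$, and \eqref{h:phi}--\eqref{h:deg} hold. The classes in \eqref{h:surj} have degree $-1$ on $Y_\sigma$, so they restrict surjectively. Condition $(\dagger\dagger)$ holds because $\alpha_1$ has a section that is nowhere zero on $E$. For that very section, $X$ misses $E$ and $V_{\pi,1}$ is empty.
\end{ex}

\begin{rem}
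The weaker form of \eqref{h:surj} in \cite{IK} still gives a result. Suppose that surjectivity holds for all the facets with $d_j=1$, but only for $b'$ of those with $d_j=0$. Then Theorem \ref{thm:main} remains true if $\dim\tau$ is replaced by $\ell+b'$ in \eqref{h:zero}--\eqref{h:dim}, including in the formula for $\phi$. Indeed, apply Lemma \ref{lemma:count} with $b'$ in place of $b$, and set the remaining $g_{ij}$ equal to zero. The solution space of \eqref{eqn:linear} again has dimension at most the original $\phi$, and the proof ends as before.
\end{rem}

\end{document}
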